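# The Universal Lefschetz Invariant and Periodic Points of Diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a diffeomorphism of a closed manifold of dimension at least six. We show that every expression of its universal functorial Lefschetz invariant as a difference of two matrices is realized by the periodic points of a $C^\infty$ diffeomorphism isotopic to $f$. On a simply connected manifold, $f$ is therefore isotopic to a diffeomorphism with finitely many periodic points exactly when its Lefschetz numbers are bounded, and to one with none exactly when they vanish. For proper actions of discrete groups, under a dimension condition on the fixed sets, the vanishing of the universal equivariant invariant allows all periodic orbits to be removed by an equivariant isotopy.

## Introduction

The Lefschetz numbers $L(f^n)$ of a diffeomorphism $f$ of a closed manifold force periodic points in two classical ways. If one of them is nonzero, there is a periodic point. Fuller [Fu] showed that this happens whenever the Euler characteristic is nonzero. If they are unbounded, there are infinitely many periodic points. This theorem of Shub and Sullivan [SS1] depends on smoothness and fails for continuous maps.

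All these numbers come from one finer invariant. Lück [Lü] defined the universal functorial Lefschetz invariant $u(f)$, an element of the Grothendieck group of twisted endomorphisms of free $\mathbb Z\pi_1$-modules. Weber [W1] constructed its equivariant version $u_G(f)$ for proper actions of discrete groups $G$ and split it according to the fixed sets. Her applications to fixed points [W1, W2] use a trace of this invariant. We use the invariant itself, and obtain converses to both of the above statements within a smooth isotopy class.

The published converses that we know are of two kinds. The first kind treats finitely many periods. It includes the equivariant converse for fixed points [W2], Kelly's theorem on fixed points of homeomorphisms [Ke], and Jezierski's removal of the points of a given period by a continuous homotopy [Je]; see also [MP].

The second kind produces structurally stable diffeomorphisms. Smale [Sm], Shub and Sullivan [SS2] and Maller [Ma] realize chain maps by horseshoes; see [WW] for recent work. The resulting Morse–Smale diffeomorphisms are studied in [FS] and [FN]. These models always have periodic points, and they can have finitely many only if all eigenvalues on homology are roots of unity. They do not see the cancellation between even and odd degrees on which Lefschetz invariants are built.

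We carry out this cancellation geometrically. We call a diffeomorphism *round* if, stratum by stratum, it is assembled from products of horseshoes with an irrational rotation of the circle (Definitions 2.6 and 5.4). As usual, $C^{>H}$ denotes the set of points of $C\subseteq M^H$ whose isotropy group is larger than $H$.

**Theorem 0.1.** *Let $G$ be a discrete group and $M$ a cocompact proper smooth $G$-manifold without boundary. For every point of $M$, with isotropy group $H$, assume that the component $C$ of $M^H$ through this point satisfies*
$$\dim C\ge 6,\qquad \dim C^{>H}\le \dim C-3. \tag{D}$$
*Then a $G$-diffeomorphism $f$ of $M$ is $G$-isotopic to a round diffeomorphism if and only if $u_G(f)=0$. In particular, if $u_G(f)=0$, then $f$ is $G$-isotopic to a $C^\infty$ diffeomorphism $g$ with $g^n(x)\notin Gx$ for all $x\in M$ and $n\ge1$.*

A nonzero invariant can be realized in any form we like. For a square matrix $A$ over a group ring $\mathbb Z\pi$, let $|A|$ be the integer matrix obtained by replacing each entry $\sum n_\gamma\gamma$ by $\sum|n_\gamma|$.

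**Theorem 0.2.** *Let $f$ be a diffeomorphism of a closed connected manifold of dimension at least $6$ with fundamental group $\pi$. Let $A$ and $B$ be any square matrices over $\mathbb Z\pi$ with $u(f)=[A]-[B]$. Then $f$ is isotopic to a $C^\infty$ diffeomorphism $g$ whose periodic points all lie in two disjoint hyperbolic sets, conjugate to the subshifts of finite type defined by $|A|$ and $|B|$. In particular,*
$$\#\operatorname{Fix}(g^n)=\operatorname{tr}|A|^n+\operatorname{tr}|B|^n\qquad\text{for all }n\geq 1.$$

For simply connected manifolds this gives complete answers.

**Theorem 0.3.** *Let $f$ be a diffeomorphism of a closed simply connected manifold of dimension at least $6$.*

1. *$f$ is isotopic to a diffeomorphism without periodic points if and only if $L(f^n)=0$ for all $n\ge1$.*
2. *$f$ is isotopic to a diffeomorphism with finitely many periodic points if and only if the sequence $L(f^n)$ is bounded.*
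3. *Among the diffeomorphisms $g$ isotopic to $f$ whose periodic points are all hyperbolic, the infimum of $\limsup\frac1n\log^+\#\operatorname{Fix}(g^n)$ equals $\limsup\frac1n\log^+|L(f^n)|$.*

For general fundamental groups, we do not prove that the absence of periodic points implies $u(f)=0$. We also leave dimensions below six open.

The proof starts from the horseshoes of [Sm, SS2, Ma] and uses two moves. A Hopf bifurcation, performed along an entire horseshoe, changes its index by two and leaves behind a set without periodic points. Two horseshoes of adjacent indices with the same matrix can be merged into such a set. The second move is a dynamical version of Asimov's construction of round handles [As]. Heller's description of equality in a Grothendieck group [He] shows that these moves suffice.

The sections are:

1. The Algebraic Input
2. The Geometric Setting
3. Cancellation
4. The Realization Theorem
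5. The Equivariant Converse
6. Lefschetz Numbers

## 1. The Algebraic Input

Let $\pi$ be a group with an automorphism $\phi$. A *$\phi$-endomorphism* is an additive self-map $A$ of a finitely generated free $\mathbb Z\pi$-module with $A(\gamma v)=\phi(\gamma)A(v)$. Given a basis, we identify it with its matrix. Rank zero is allowed. Let $U(\pi,\phi)$ be the Grothendieck group of $\phi$-endomorphisms with respect to short exact sequences.

A $\phi$-endomorphism of a finite free chain complex has the class $\sum(-1)^k[A_k]$. This class is additive and depends only on the chain homotopy type of the complex with its endomorphism; see [Lü] and [W1, Section 1]. It is thus defined for every complex that is homotopy equivalent to a finite free one. If the homology modules are finitely generated and free, it can be computed on homology.

The next lemma is Heller's criterion [He], with attention to bases. A change of basis is *elementary* if it is a product of elementary matrices.

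**Lemma 1.1.** *Suppose that $[A]=[B]$ in $U(\pi,\phi)$. Then there are matrices $T,P,Q$ with the following property. For each of $A\oplus T$ and $B\oplus T$, after an elementary change of basis, an initial segment of the basis spans an invariant submodule with matrix $P$, and the quotient has matrix $Q$.*

*Proof.* The difference $A-B$ is an integer combination of defining relations. Take the direct sum of the relations with positive coefficients, and that of the relations with negative coefficients. We obtain exact sequences $0\to E'\to E\to E''\to0$ and $0\to F'\to F\to F''\to0$ with
$$A\oplus E'\oplus E''\oplus F\;\cong\;B\oplus E\oplus F'\oplus F''.$$
Call this endomorphism $T_0$. Put $P=E'\oplus F'$ and $Q_0=A\oplus B\oplus E''\oplus F''$, and choose bases for all three. The right side shows that $A\oplus T_0$ is an extension of $Q_0$ by $P$. The left side shows the same for $B\oplus T_0$.

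Both therefore have the same rank $r$, and they take the required form after changes of basis $X,Y\in GL_r(\mathbb Z\pi)$. Let $0_r$ be the zero endomorphism of rank $r$. Put $T=T_0\oplus0_r$ and $Q=Q_0\oplus0_r$, and use $X\oplus X^{-1}$ and $Y\oplus Y^{-1}$. These are elementary by Whitehead's lemma. ∎

## 2. The Geometric Setting

Manifolds, diffeomorphisms and isotopies are $C^\infty$, and corners are rounded. We fix an irrational number $\alpha$ and write $S^1=\mathbb R/\mathbb Z$.

In Sections 2–4, $S$ is a connected $d$-manifold without boundary, not necessarily compact, and $f$ is a diffeomorphism of $S$. Let $\pi$ be the deck group of the universal cover $\widetilde S$. A lift $\widetilde f$, which we carry along isotopies, determines $\phi$ by $\widetilde f\gamma=\phi(\gamma)\widetilde f$. A tilde on a subset denotes its preimage in $\widetilde S$.

**Definition 2.1.** A *trapping region* is a closed subset $N\subseteq S$ which is a submanifold of codimension zero and satisfies $f(N)\subseteq\mathring N$. A *stage* $(N,N')$ is a pair of trapping regions such that $N\subseteq\mathring N'$ and $N'\setminus f(\mathring N)$ is compact. Its *invariant set* $\Lambda$ consists of the points whose full orbit lies in $N'\setminus N$.

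A *modification* in this stage replaces $f$ by $\psi_1 f$, where $\psi_t$ is an isotopy starting at the identity and fixing $f(N)$ and $S\setminus N'$ pointwise.

We record four consequences of the definition.

- Given consecutive stages $N_0\subseteq\dots\subseteq N_r=S$, every periodic orbit lies in $N_0$ or in the invariant set of one stage.
- A modification does not change $f$ on $N$ or on $f^{-1}(S\setminus N')$. Hence it does not disturb the stages below or above. Precomposition with an isotopy supported in $N'\setminus\mathring N$ is also a modification.
- The pair $(S\setminus\mathring N',S\setminus\mathring N)$ is a stage for $f^{-1}$, with the same invariant set and corresponding modifications.
- The action of $\widetilde f$ on $C_*(\widetilde N',\widetilde N)$ defines a class $u(f;N,N')\in U(\pi,\phi)$. It is unchanged by modifications and additive over consecutive stages. For closed $S$, the class $u(f;\emptyset,S)$ is Lück's invariant $u(f)$.

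**Definition 2.2.** A *gradient* on a stage consists of a vector field $\xi$ on $V=N'\setminus\mathring N$ and a function $h\colon V\to[0,1]$ with $h^{-1}(0)=\partial N$ and $h^{-1}(1)=\partial N'$. We require that $\xi$ vanishes on finitely many points and circles in $\mathring V$, called *zeros*, and that $\xi h<0$ elsewhere. Near each zero $c$ there must be coordinates $(\theta,x,y)\in c\times\mathbb R^k\times\mathbb R^l$ in which
$$\xi=(0,x,-y),\qquad h=\mathrm{const}-|x|^2+|y|^2.$$
The number $k$ is the *index* of $c$. A stage with a gradient is *elementary of index $k$* if all zeros are points of index $k$ on one level of $h$.

We write $W^u(c),W^s(c)\subseteq\mathring V$ for the unstable and stable manifolds of $\xi$. We extend the coordinates along the flow, so that $\xi$ is linear on a neighborhood of these manifolds. A circle of index $k$ contributes one handle of index $k$ and one of index $k+1$ to $V$.

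We use the standard operations of Morse theory [Mi]: ordering by index, creating a cancelling pair, and cancelling two points joined by a single transverse trajectory. Zeros on adjacent levels which are not joined by a trajectory can be put in either order without changing $\xi$. The proof of this [Mi, Theorem 4.1] applies equally to circles.

For an elementary stage, $H_k(\widetilde N',\widetilde N)$ is free on oriented lifts of the unstable manifolds. The *matrix of the stage* is the matrix of $\widetilde f_*$ in this basis. After a small modification, $f(W^u(c))$ is transverse to $W^s(c')$ for all zeros $c,c'$. Each of the finitely many intersection points then has a label $\pm\gamma$ with $\gamma\in\pi$, and the sum of the labels is the corresponding matrix entry.

Slow $\xi$ down in a thin collar so that it vanishes to infinite order on $\partial V$ and has no new zeros in $\mathring V$. Let $\varphi_t$ be its flow, extended by the identity. Then
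$$f_T=\varphi_T\,f\,\varphi_T$$
is a modification of $f$. Lemmas 2.3 and 2.5 describe it for large $T$, following the fitting construction of [Sm, SS2].

**Lemma 2.3.** *Let $r\in(0,1)$ be a regular value of $h$. Suppose that $f(W^u(c))\cap W^s(c')=\emptyset$ whenever $h(c)<r<h(c')$. Then $N_r=N\cup\{h\le r\}$ is a trapping region for $f_T$ if $T$ is large.*

*Proof.* The sets $\varphi_T(N_r)$ decrease to $K=N\cup\bigcup_{h(c)<r}W^u(c)$. The open sets $\varphi_{-T}(\mathring N_r)$ increase to $\mathring N'\setminus\bigcup_{h(c')>r}W^s(c')$, which contains $f(K)$. By compactness of $V$, we have $f\varphi_T(N_r)\subseteq\varphi_{-T}(\mathring N_r)$ for large $T$. ∎

If all zeros are points, and those below $r$ have smaller index than those above, then the hypothesis holds after a small modification, by general position.

**Definition 2.4.** Let $\mathcal C$ be a set of zeros of one index on one level, all points or all circles. Put $Z=W^u(\mathcal C)\cap f^{-1}(W^s(\mathcal C))$. We call $f$ *linear along $\mathcal C$* if $Z$ has finitely many components, each of the form $z=c\times\{x_z\}\times\{0\}$, and near each of them
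$$f(\theta,x,y)=\bigl(\theta+\alpha,\;a_z(x-x_z),\;y_z+b_zy\bigr)$$
with $a_z\in GL_k(\mathbb R)$ and $b_z\in GL_l(\mathbb R)$. For points, the coordinate $\theta$ is omitted.

The components of $Z$ are the edges of a directed graph with vertex set $\mathcal C$. Let $\Sigma$ be the shift on its bi-infinite edge paths. If $f$ is linear along $\mathcal C$, then so is $f_T$, with the same graph, provided the collar used to define $\varphi_t$ is thin.

**Lemma 2.5.** *Suppose that $\mathcal C$ consists of all zeros and that $f$ is linear along $\mathcal C$. For large $T$, the invariant set of $f_T$ is as follows. If the zeros are points, it is hyperbolic and conjugate to $\Sigma$. If they are circles, it is conjugate to the product of $\Sigma$ with the rotation by $\alpha$. If there are no zeros, it is empty.*

*Proof.* Let $p$ lie in the invariant set. Then $\varphi_{-T}(p)\in f(N')$ and $\varphi_T(p)\notin f^{-1}(N)$. So the trajectory between these two points stays in a compact subset of $\mathring V$ which is independent of $T$. Without zeros this is impossible for large $T$.

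Otherwise, fix small boxes $\{|x|,|y|\le\delta\}$ around the zeros. No trajectory joins two zeros, so our trajectory spends all but a bounded time in one box. Hence $p$ lies in this box, $\varphi_T(p)$ is close to $W^u(\mathcal C)$, and $\varphi_{-T}(p)$ is close to $W^s(\mathcal C)$. Applying the last statement to $f_T(p)$ shows that $\varphi_T(p)$ is close to a component $z$ of $Z$. Thus $f_T$ is given near $p$ by
$$(\theta,x,y)\longmapsto\bigl(\theta+\alpha,\;e^Ta_z(e^Tx-x_z),\;e^{-T}(y_z+e^{-T}b_zy)\bigr).$$

Conversely, the points of the source box which this formula sends into the target box form a slab $x=e^{-T}x_z+O(e^{-2T})$. The map $\varphi_T$ carries this slab close to $z$, so the formula holds on all of it. The slabs are disjoint, and each is stretched across its target box in $x$ and contracted in $y$. In the coordinates $(x,y)$ this is an affine horseshoe, with exactly one orbit for each bi-infinite edge path. ∎

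**Definition 2.6.** Suppose that $f$ is linear along the set of all zeros of a gradient, and that the invariant set of $f$ is as in Lemma 2.5. The stage is *hyperbolic* if the zeros are points. It is *round* if the zeros are circles which are null-homotopic in $S$, or if there are no zeros.

A round stage has no periodic points, since $\alpha$ is irrational. A round stage for $f^{-1}$ is also round for $f$: exchange $x$ and $y$ and reverse $\theta$.

**Lemma 2.7.** *A round stage has $u(f;N,N')=0$.*

*Proof.* Let $k$ be the index. The circles lift to $\widetilde S$, so $H_*(\widetilde N',\widetilde N)$ is free on the classes $\{\theta\}\times\mathbb R^k$ in degree $k$ and $S^1\times\mathbb R^k$ in degree $k+1$. Coefficients are computed by intersecting with $S^1\times\mathbb R^l$ and with $\{\theta\}\times\mathbb R^l$, respectively. In both degrees a component $z$ contributes the same deck transformation, with the sign of $\det a_z$. So the two matrices agree and cancel. ∎

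**Lemma 2.8.** *In an elementary stage with transverse intersections, a modification makes $f$ linear without changing $Z$ or its labels. If $l\ge3$ and we write $y=(y',w)\in\mathbb R^{l-2}\times\mathbb C$, we can also arrange that $y_z\in\mathbb R^{l-2}\times\{0\}$ and $b_z=b_z'\oplus e^{2\pi i\alpha}$.*

*Proof.* We only precompose with isotopies fixing $W^u$ and postcompose with isotopies preserving $W^s$. These do not change $Z$. For the second assertion, first move the points $f(z)$ within $W^s$ to distinct points of $\mathbb R^{l-2}\times\{0\}$.

Near $z$, the manifold $f^{-1}(W^s)$ is a graph over the $y$-axis. Precomposition straightens it to $\{x=x_z\}$. Let $F$ be an affine map of the desired form with $F(z)=f(z)$. Then the germ $Ff^{-1}$ preserves $W^s$. Choose the signs of $\det a_z$ and $\det b_z$ so that it preserves the orientations of $W^s$ and of its normal bundle. For $l\geq3$, the block $b_z'$ allows either sign. Such a germ is realized by an isotopy supported near $f(z)$ and preserving $W^s$. ∎

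We can now make the first of our two moves.

**Proposition 2.9.** *Let $(N,N')$ be elementary of index $k\le d-3$, with matrix $A$. After a modification it splits into a round stage of index $k$, followed by an elementary stage of index $k+2$ with matrix $A$.*

*The closures of the unstable manifolds of the new points meet $\partial N$ in disjoint embedded copies of $S^{k-1}\times D^2$, as close as we like to the old attaching spheres. Their boundaries are the attaching manifolds of the circles.*

*Proof.* Apply Lemma 2.8. Choose a function $\beta$ on $[0,\infty)$ with $\beta(r)=r$ near $0$, $\beta(r)=1-r$ near $1$, $\beta(r)=-r$ for $r\ge2$, and no zeros other than $0$ and $1$.

At each zero, take closed balls in the $x$-axis and the $y'$-axis which contain all the relevant points $x_z$ and $y_z$. Let $\rho(x,y')$ be a cutoff function equal to $1$ near these balls, with compact support in the coordinate domain. For small $\varepsilon$, replace the radial component $-r$ of $\xi$, where $r=|w|$, by
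$$\rho\,\varepsilon\beta(r/\varepsilon)-(1-\rho)\,r.$$
The origin becomes a zero of index $k+2$. There is a new zero circle $\{x=0,\ y'=0,\ r=\varepsilon\}$ of index $k$, which bounds a disc.

This is again a gradient. Near $(x,y')=0$, replace the term $r^2$ of $h$ by $\varepsilon^2p(r/\varepsilon)$, where $p$ has quadratic critical points at $0$ and $1$, decreases along $\beta$, and equals $r^2$ for $r\ge2$. Cut this change off in $(x,y')$. Away from $(x,y')=0$, the changes of $\xi$ and $dh$ are $O(\varepsilon)$, so $\xi h$ stays negative. The circles lie below the points.

The new stable manifolds partition the old ones. The new unstable manifolds lie within distance $O(\varepsilon)$ of the old ones. For small $\varepsilon$, all intersections therefore come from neighborhoods of the points $z$. There
$$f(x,y',w)=\bigl(a_z(x-x_z),\;y_z+b_z'y',\;e^{2\pi i\alpha}w\bigr),$$
and the invariant manifolds near $z$ and $f(z)$ are as follows.

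| | unstable manifold | stable manifold |
|---|---|---|
| circle | $y'=0,\ r=\varepsilon$ | $x=0,\ w\ne0$ |
| point | $y'=0,\ r<\varepsilon$ | $x=0,\ w=0$ |

We read off three facts. The hypothesis of Lemma 2.3 holds between the circles and the points. The map $f$ is linear along the circles, with stable coordinates $(y',r-\varepsilon)$. The intersections belonging to the new points are the old points $z$, with the same labels, since rotation preserves the orientation of $\mathbb C$.

Now apply Lemma 2.3, and then Lemma 2.5 in the lower stage. The last assertion follows by flowing $\{|x|=\delta,\ y'=0,\ r\le\varepsilon\}$ down to $\partial N$. ∎

## 3. Cancellation

From now on $d\ge6$. We cancel stages of indices $4$ and $3$ against each other. This needs Whitney discs in the region where modifications are allowed.

**Definition 3.1.** An open set $O\subseteq S$ is *full* if it is nonempty and connected and $\pi_1(O)\to\pi_1(S)$ is an isomorphism. A trapping region $N$ is *good* if $S\setminus N$ is full and $S$ arises from $N$ by attaching finitely many handles of index at least $3$.

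**Lemma 3.2.**

1. *If $N'$ is good and arises from a trapping region $N$ by attaching handles of indices $3$ and $4$, then $N$ is good.*
2. *If $N$ is good, then $\partial N$ is connected and $\pi_1(\partial N)\cong\pi_1(S)$.*
3. *Suppose that $S$ arises from $N'$ by attaching handles of index at least $3$. If $K\subseteq\mathring N'$ is closed in $S$ and has full complement, then $\mathring N'\setminus K$ is full.*

*Proof.* In (1), the set $S\setminus N$ arises from $S\setminus N'$ by attaching dual handles of index at least $d-4\ge2$. So $\pi_1(S\setminus N')\to\pi_1(S\setminus N)$ is onto, and its composite with the map to $\pi_1(S)$ is bijective. Parts (2) and (3) hold because handles of index at least $3$ change neither $\pi_0$ nor $\pi_1$. ∎

We use the Whitney trick in the following form [Mi, Theorem 6.6]. Let $W,W'$ be transverse, properly embedded submanifolds of complementary dimensions in a manifold $O$ of dimension at least $5$. Assume that $\dim W\ge3$ and that $\pi_1(O\setminus W)\to\pi_1(O)$ is injective. Suppose that two intersection points are joined by arcs in $W$ and $W'$ which form a null-homotopic loop, and that they have opposite signs along these arcs. Then a compactly supported ambient isotopy of $W$ removes them and leaves the rest of the intersection unchanged.

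**Lemma 3.3.** *Let $(N,N')$ be elementary of index $3$ or $4$, with $N'$ good and with matrix $A$.*

1. *Every elementary change of basis is realized by a change of the gradient.*
2. *After a modification, the intersections are transverse and their numbers are the entries of $|A|$.*
3. *If an initial segment of the basis spans an invariant submodule, then after a modification the stage splits into two elementary stages. The lower one has the matrix of the submodule, and the upper one that of the quotient.*

*Proof.* Part (1) is handle sliding [Mi, Theorem 7.6], [Kv]. It is available because the index lies between $2$ and $d-2$, and by Lemma 3.2(1),(2).

For (2), the complement of $N\cup W^u$ is homotopy equivalent to $S\setminus N'$, so it is full. So is $S\setminus N$. Apply $f$ and Lemma 3.2(3). We find that $O=\mathring N'\setminus f(N)$ and $O\setminus f(W^u)$ are full. The Whitney trick in $O$ therefore removes any two points which contribute $\gamma$ and $-\gamma$ to the same entry.

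For (3), apply (2), lower the zeros of the initial segment, and use Lemma 2.3. ∎

**Lemma 3.4.** *Suppose that an elementary stage of index $4$ is followed by one of index $3$. After a modification in their union, they occur in the opposite order, with the same matrices.*

*Proof.* Join the two gradients. By general position no trajectory connects their zeros, so the zeros can be ordered by index. Then use general position and Lemma 2.3. In either order, the two matrices describe the action on $H_3$ and $H_4$ of the union, in the bases given by the unstable manifolds. ∎

Here is the second move.

**Proposition 3.5.** *Let $(N,N_1)$ be elementary of index $4$ and $(N_1,N')$ elementary of index $3$, with the same matrix $P$. Let $N'$ be good. After a modification, $(N,N')$ splits into round stages.*

*Proof.* Let $Y_1,\dots,Y_r$ be the zeros of the lower stage. By general position, their belt spheres in $\partial N_1$ miss the attaching $2$-spheres of the upper stage.

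Apply Proposition 2.9 to the upper stage. We obtain a round stage $(N_1,N_2)$ with circles $R_i$ of index $3$, and an elementary stage $(N_2,N')$ with points $X_i$ of index $5$ and matrix $P$. The closure of $W^u(X_i)$ meets $\partial N_1$ in a copy $\Theta_i$ of $S^2\times D^2$. We choose the $\Theta_i$ so thin that they miss the belt spheres. Join the gradients to a gradient on $(N,N')$.

**Step 1: An invariant submodule.** Let $y_i,t_i\in H_4(\widetilde N_2,\widetilde N)$ be the classes of $W^u(Y_i)$ and $W^u(R_i)$. The $y_i$ come from $H_4(\widetilde N_1,\widetilde N)$, so $\widetilde f_*$ acts on them by $P$. No trajectory runs from $X_i$ or $R_i$ to any $Y_j$. With suitable orientations, the $t_i$ are therefore the images of the basis of $H_5(\widetilde N',\widetilde N_2)$ under the boundary map. So $\widetilde f_*$ acts on them by $P$ too. It follows that the classes $t_i+y_i$ span an invariant submodule.

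**Step 2: Sliding the circles.** Choose disjoint arcs in $\partial N_1$ from the belt sphere of $Y_i$ to $\partial\Theta_i$, otherwise avoiding all belt spheres and all $\Theta_j$. Push a finger of the belt sphere along its arc and once across $\partial\Theta_i$. Realize this isotopy by changing the gradient in a collar below $\partial N_1$.

As for an ordinary handle slide, the belt sphere is replaced by its connected sum with a meridian sphere of $\partial\Theta_i$, and the class of $W^u(R_i)$ becomes $t_i\pm\gamma_iy_i$. Each $\Theta_j$ is a thin neighborhood of a $2$-sphere in a submanifold of $\partial N_1$. By Lemma 3.2(1),(2), we can thus choose the arcs so that $\gamma_i=1$. Twisting the fingers adjusts the signs. So the new class is $t_i+y_i$.

There is still no trajectory from any $R_i$ to any $Y_j$. The meridian meets $\Theta_i$ once. Hence there is now exactly one trajectory from $X_i$ to $Y_i$, it is transverse, and there is none from $X_i$ to another $Y_j$.

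In the stage $(N,N_2)$, place the $R_i$ below the $Y_j$, and let $N_R$ be the union of $N$ with a sublevel set separating them. The points $X_i$ and $Y_i$ cancel, so $N'\setminus\mathring N_R$ is a product. We do not yet know that $N_R$ is trapping.

The gradient has been changed only inside $N_1$, and $f(N_1)\subseteq N_1$ misses $W^s(R)$. Consequently $f$ is still linear along the circles.

**Step 3: The Whitney trick.** We work in the stage $(N,N_2)$ with the new gradient. Intersection with a lift of $W^s(Y_j)$ vanishes on all translates of the classes $t_i+y_i$, since no trajectory joins $R_i$ to $Y_j$. By Step 1 it also vanishes on their images under $\widetilde f_*$. So the intersection number of $f(W^u(R_i))$ with $W^s(Y_j)$ is zero in $\mathbb Z\pi$.

Put
$$O=\mathring N_2\setminus\bigl(f(N)\cup W^s(R)\bigr),\qquad W=f(W^u(R))\cap O.$$
The set $S\setminus N$ is full. So is $S\setminus(N\cup W^u(R))$, since it is homotopy equivalent to $S\setminus N_R$ and hence to $S\setminus N'$. Moreover $W^s(R)$ has codimension $3$. By Lemma 3.2(3), both $O$ and $O\setminus W$ are full.

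The part of $W$ belonging to $R_i$ is $S^1\times(\mathbb R^3\setminus\text{finite set})$. It is connected and lifts to $\widetilde S$. After making the intersections with $W^s(Y)$ transverse, we can therefore remove all of them by the Whitney trick in $O$. These modifications are supported away from $W^s(R)$, so $f$ remains linear along the circles.

**Step 4: Conclusion.** Lemma 2.3 now makes $N_R$ trapping. Lemma 2.5 makes $(N,N_R)$ round. The stage $(N_R,N')$ has a gradient without zeros, so Lemma 2.5 makes it round as well. ∎

## 4. The Realization Theorem

We prove a relative form of Theorem 0.2, which is needed for the equivariant case.

**Theorem 4.1.** *Let $d\ge6$ and let $(N_0,S)$ be a stage with $S\setminus N_0$ full. Suppose that $u(f;N_0,S)=[A]-[B]$. After a modification, the stage splits into round stages and two hyperbolic stages. The hyperbolic stages have indices $4$ and $3$, and their graphs have adjacency matrices $|A|$ and $|B|$.*

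*Proof.* We use five steps.

**Step 1: Reduction to indices $2$ and $3$.** Choose a gradient whose zeros are points, ordered by index. Split off those of index $0$ by Lemma 2.3 and apply Proposition 2.9. This leaves a round stage at the bottom. The rest has a gradient whose zeros are points of index at least $1$. Order them again and repeat with index $1$.

Next treat the indices $j=d,d-1,\dots,4$ in the same way, working from the top with $f^{-1}$. For $f^{-1}$ the index is $d-j\le d-4$, so Proposition 2.9 applies. In terms of $f$, the points of index $j$ are replaced by points of index $j-2$, with a round stage of index $j-1$ above them.

There remains a stage $(N,N')$ with points of indices $2$ and $3$ only. All other stages are round. The handles above $N'$ have index at least $3$. Those between $N_0$ and $N'$ have index at most $3$, so their dual handles have index at least $d-3\geq3$. Hence $N'$ is good and $S\setminus N$ is full. By Lemma 3.2(3), the set $O=\mathring N'\setminus f(N)$ is full.

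**Step 2: The algebraic relation.** By general position, the images of the unstable manifolds of index $2$ miss the stable manifolds of index $3$. Then $\widetilde f$ induces an endomorphism $(A_3,A_2)$ of the handle chain complex $C_3\xrightarrow{\partial}C_2$. Its matrices are those of the two stages given by Lemma 2.3. By Lemma 2.7 and additivity,
$$[A_2]-[A_3]=[A]-[B].$$
Apply Lemma 1.1 to the equation $[A_2\oplus B]=[A_3\oplus A]$. It yields matrices $T,P,Q$. Put $T'=T\oplus A\oplus B$.

**Step 3: Stabilization.** We arrange that the two matrices become $A_2\oplus T'$ and $A_3\oplus T'$, by realizing a chain homotopy as in [SS2, Ma].

Create as many cancelling pairs of indices $2$ and $3$ as the rank of $T'$, away from the existing stable and unstable manifolds. This adds a contractible summand $F\xrightarrow{\mathrm{id}}F$ to the handle complex. After general position, the induced chain map is homotopic to $(A_3\oplus T',A_2\oplus T')$. So the two differ by $\partial D+D\partial$ for a $\phi$-linear map $D$ from degree $2$ to degree $3$.

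Choose an arc in $O$ from $f(W^u(c))$ to $W^s(c')$, where $c$ has index $2$ and $c'$ has index $3$. Push a finger of the first manifold along the arc and once across the second. This is a modification. Its chain homotopy counts the crossings in $\widetilde S$, so it has a single nonzero entry $\pm\gamma$. Since $O$ is full, the choice of arc gives any $\gamma$, and twisting the finger gives either sign. Finitely many such moves realize $D$.

**Step 4: Splitting.** Separate the two indices by Lemma 2.3 and apply Proposition 2.9 to the stage of index $2$. Above a new round stage, we now have a stage of index $4$ followed by a stage of index $3$. Their matrices are, respectively,
$$(A_2\oplus B\oplus T)\oplus A\qquad\text{and}\qquad(A_3\oplus A\oplus T)\oplus B.$$
By Lemma 3.2(1), the trapping regions bounding these stages and their subdivisions are good. By the choice of $T$ and Lemma 3.3(1),(3), they split into six elementary stages. We list their matrices from the bottom, with the index as a superscript:
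$$P^{(4)},\ Q^{(4)},\ A^{(4)},\ P^{(3)},\ Q^{(3)},\ B^{(3)}.$$
Lemma 3.4 changes the order to
$$P^{(4)},\ P^{(3)},\ Q^{(4)},\ Q^{(3)},\ A^{(4)},\ B^{(3)}.$$

**Step 5: Cancellation.** Proposition 3.5 turns the first two pairs into round stages. To each of the last two stages, apply Lemma 3.3(2), Lemma 2.8 and Lemma 2.5. ∎

*Proof of Theorem 0.2.* Take $N_0=\emptyset$ in Theorem 4.1. Round stages have no periodic points, and the shift of a graph with adjacency matrix $|A|$ has $\operatorname{tr}|A|^n$ points fixed by its $n$-th power. ∎

## 5. The Equivariant Converse

Let $G$, $M$ and $f$ be as in Theorem 0.1. List the finitely many orbit types in order of decreasing size of the isotropy group. Let $M_j$ be the union of the first $j$ types, with $M_0=\emptyset$. It is closed and is preserved by every $G$-map.

The *strata of type $j$* are the components of the manifold $(M_j\setminus M_{j-1})/G$. There are finitely many, and $f$ permutes them. If a stratum $S$ lies in a cycle of length $l$, then $f^l$ induces a diffeomorphism $f_S$ of $S$.

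**Definition 5.1.** A *regular neighborhood* of $M_j$ is a closed invariant neighborhood $N$ of $M_j$ with the following properties:

- $N$ is a submanifold of codimension zero;
- $M_j$ is a $G$-deformation retract of $N$;
- the inclusion $M\setminus N\to M\setminus M_j$ is $G$-isotopic, through embeddings, to a diffeomorphism.

For a stratum $S$ of type $j+1$, we write $N_S$ for the part of $S$ lying in $N/G$.

A $G$-diffeomorphism carries regular neighborhoods to regular neighborhoods. The manifold $S\setminus\mathring N_S$ is compact. The set $S\setminus N_S$ is full by the last condition, since equivariant embeddings preserve isotropy groups.

Let $N$ be a regular neighborhood of $M_{j-1}$. Then $M_j\setminus\mathring N$ is a neat cocompact submanifold of $M\setminus\mathring N$. Choose an invariant metric which is a product near $\partial N$, and let $D_\delta$ be the closed tube of radius $\delta$ around this submanifold.

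**Lemma 5.2.** *For small $\delta$, the set $N\cup D_\delta$ is a regular neighborhood of $M_j$.*

*Proof.* This set deformation retracts to $N\cup M_j$. A $G$-deformation retraction of $N$ onto $M_{j-1}$ preserves $N\cap M_j$. So $N\cap M_j\to N$ is a $G$-homotopy equivalence, and hence so is $M_j\to N\cup M_j$.

For the complement, consider the inclusions
$$M\setminus(N\cup D_\delta)\subseteq M\setminus(N\cup M_j)\subseteq M\setminus M_j.$$
The first is isotopic to a diffeomorphism by radial stretching. For the second, restrict the isotopy given for $N$. ∎

**Lemma 5.3.** *The invariant $u_G(f)$ has one component for each cycle of strata, and it vanishes if and only if all these components vanish. If $N_S$ is trapping for $f_S$, then the component of the cycle of $S$ vanishes if and only if $u(f_S;N_S,S)=0$.*

*Proof.* Weber's splitting theorem [W1, Theorem 4.9] decomposes the group containing $u_G(f)$ as a direct sum. For a diffeomorphism, the summands are indexed by the conjugacy classes $(H)$ and the cycles of $WH$-orbits of components $C\subseteq M^H$. The component of $u_G(f)$ is the class of the cyclic diagram
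$$K_0\to K_1\to\dots\to K_{l-1}\to K_0$$
induced by $f$. Here $K_0=C_*(\widetilde C,\widetilde{C^{>H}})$, with $\widetilde C$ the universal cover of $C$, and the other $K_i$ belong to the images of $C$. The group acting on $K_0$ is the extension by $\pi_1(C)$ of the stabilizer of $C$ in $WH$.

If $C=C^{>H}$, the diagram is zero. Otherwise (D) shows that $\widetilde C\setminus\widetilde{C^{>H}}$ is simply connected. It is then the universal cover of a stratum $S$, and the above extension is its deck group.

Composing the maps of a cyclic diagram is an exact functor to endomorphisms. Inserting $l-1$ identity maps is an exact functor in the other direction, once the groups are identified by $f$. The maps in our diagram are chain equivalences. Their partial composites thus give an equivalence to our diagram from the one obtained by composing and then inserting identities. So its class is zero exactly when the class of the composite on $K_0$ is zero.

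Finally, Definition 5.1 and excision identify $K_0$ with $C_*(\widetilde S,\widetilde N_S)$ up to chain equivalence, compatibly with the endomorphisms. ∎

**Definition 5.4.** A $G$-diffeomorphism $g$ is *round* if every cycle of strata contains a stratum $S$ with the following property. For some regular neighborhood $N$ of the earlier orbit types, $N_S$ is a trapping region for $g_S$ containing no full orbit, and the stage $(N_S,S)$ splits into round stages.

In this case no $g_S$ has a periodic point. Hence $g^n(x)\notin Gx$ for all $x$ and all $n\ge1$.

*Proof of Theorem 0.1.* If $g$ is round, then $u_G(g)=0$ by Lemmas 2.7 and 5.3. The vanishing of $u_G$ is invariant under $G$-homotopy, so the condition is necessary.

Now let $u_G(f)=0$. By induction on $j$, we isotope $f$ so that:

- Definition 5.4 holds for the strata of type at most $j$;
- $M_j$ has a regular neighborhood $N$ with $f(N)\subseteq\mathring N$ and $\bigcap_{n\ge0}f^n(N)=M_j$.

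For $j=0$ take $N=\emptyset$. Suppose that $N$ has been found for $j-1$.

**Step 1: The new strata.** Choose one stratum $S$ in each cycle of type $j$. The region $N_S$ is trapping and contains no full orbit, and $u(f_S;N_S,S)=0$ by Lemma 5.3. Apply Theorem 4.1 with $A$ and $B$ of rank zero. It gives an isotopy of $S$, compactly supported in $S\setminus f_S(\mathring N_S)$, whose end $\psi_S$ has the property that $(N_S,S)$ splits into round stages for $\psi_Sf_S$.

Let $m$ be at least the length of every cycle. Lift the vector fields generating these isotopies to $M_j$, taking them to be zero over the other strata. Their supports miss $f^{m+1}(N)$. Extend them to invariant vector fields on $M$ which vanish on $f^{m+1}(N)$. We obtain a $G$-isotopy ending at some $\psi$.

The return map of $\psi f$ on $S$ is $\psi_Sf_S$, and $\psi f=f$ on $f^m(N)$. Replace $N$ by $f^m(N)$, and then $f$ by $\psi f$. The first condition now holds for $j$, and the second still holds for $j-1$.

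**Step 2: Normal contraction.** Fix a small $\varepsilon$. Choose an equivariant flow $\chi_t$ which preserves $N$, fixes $M_j\cup f(N)$ pointwise, and multiplies normal vectors in $D_\varepsilon$ by $e^{-t}$ for $t\ge0$. The map $f$ preserves $M_j$ and is Lipschitz. So there is a constant $c$ with
$$f(D_\delta)\subseteq\mathring N\cup D_{c\delta}\qquad\text{for all small }\delta.$$
Put $g=\chi_Tf$, where $ce^{-T}\le\frac12$. Then $g=f$ on $N\cup M_j$, and $g(D_\delta)\subseteq\mathring N\cup D_{\delta/2}$ for all small $\delta$.

Thus the regular neighborhood $N\cup D_\delta$ of Lemma 5.2 is trapping for $g$. Consider a full orbit in it. If the orbit lies in $N$, it lies in $M_{j-1}$. Otherwise its distant past lies in $D_\delta\setminus N$, where the normal distance is at least halved at each step. Then the orbit lies in $M_j$. This completes the induction. ∎

## 6. Lefschetz Numbers

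To pass from the universal invariant to numbers, we use Almkvist's theorem [Al]. Over a commutative ring, the Grothendieck group of endomorphisms of finitely generated projective modules is detected by the class of the underlying module together with $\det(1-tA)$.

The same follows for free modules. Indeed, an endomorphism of a projective module can be extended by zero to a free module. Subtracting the zero endomorphism of that free module gives a well-defined additive invariant, which together with the rank recovers every class of free modules.

Recall that
$$\zeta_f(t)=\exp\sum_{n\ge1}\frac{L(f^n)}{n}t^n=\prod_k\det\bigl(1-tH_k(f;\mathbb Q)\bigr)^{(-1)^{k+1}}.$$

**Lemma 6.1.** *Let $f$ be as in Theorem 0.3, and let $A,B$ be integer matrices with $\zeta_f(t)=\det(1-tB)/\det(1-tA)$. Then $f$ is isotopic to a diffeomorphism $g$ with only hyperbolic periodic points and with $\#\operatorname{Fix}(g^n)=\operatorname{tr}|A|^n+\operatorname{tr}|B|^n$.*

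*Proof.* Add a zero block to $A$ or $B$ so that the difference of their ranks is the Euler characteristic. Then $u(f)=[A]-[B]$ by Almkvist's theorem, and Theorem 0.2 applies. ∎

*Proof of Theorem 0.3.* (1) The condition is necessary by the Lefschetz theorem. If it holds, then $\zeta_f=1$, and we take $A=B=0$.

(2) The condition is necessary by [SS1]. If it holds, then $\zeta_f$ has no zeros or poles in the open unit disc. The reciprocals of its zeros and poles are therefore nonzero algebraic integers all of whose conjugates have modulus at most $1$. By Kronecker's theorem they are roots of unity. So $\zeta_f$ is a finite product $\prod(1-t^j)^{a_j}$ with $a_j\in\mathbb Z$, and we can take $A$ and $B$ to be permutation matrices.

(3) Hyperbolic fixed points have index $\pm1$, so $\#\operatorname{Fix}(g^n)\ge|L(f^n)|$. For the other inequality, put $\lambda=\max\{1,\limsup|L(f^n)|^{1/n}\}$ and let $\mu>\lambda$.

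Let $p$ be the numerator or the denominator of $\zeta_f$ in lowest terms, with $p(0)=1$. It has integer coefficients, and its reciprocal roots have modulus at most $\lambda$. Choose signs and integers $b_j\ge0$ inductively so that
$$p(t)\prod_{j\ge1}(1\pm t^j)^{b_j}=1$$
as formal power series. Taking logarithms gives
$$nb_n\le(\deg p)\lambda^n+\sum_{j\mid n,\ j<n}jb_j.$$
Hence $b_n=O(\nu^n)$ for every $\nu>\lambda$.

The polynomial $p_m=p\prod_{j<m}(1\pm t^j)^{b_j}$ equals $\prod_{j\ge m}(1\pm t^j)^{-b_j}$. Its coefficients are dominated by those of $\prod_{j\ge m}(1-t^j)^{-b_j}$, whose value at $t=1/\mu$ tends to $1$. For large $m$ we thus have
$$p_m=1-\sum_i c_it^i\qquad\text{with}\qquad\sum_i|c_i|\mu^{-i}<1.$$
If $C$ is the companion matrix with $\det(1-tC)=p_m$, then $|C|$ has spectral radius less than $\mu$. Moreover $p=\det(1-tC)/\det(1-tE)$ for a signed permutation matrix $E$.

Do this for both the numerator and the denominator of $\zeta_f$. Lemma 6.1 then gives $g$ with $\#\operatorname{Fix}(g^n)=O(\mu^n)$. ∎

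There is an equivariant version of the first statement.

**Corollary 6.2.** *In Theorem 0.1, let $G$ be finite abelian and let every nonempty $M^H$ be connected and simply connected. Then $f$ is $G$-isotopic to a diffeomorphism without periodic points if and only if $L(\gamma f^n|_{M^H})=0$ for all $H\le G$, $\gamma\in G$ and $n\ge1$.*

*Proof.* A fixed point of $\gamma f^n$ is periodic for $f$, so the condition is necessary.

If it holds, then additivity and downward induction on $H$ show that the Lefschetz numbers of $\gamma f^n$ on the pairs $(M^H,M^{>H})$ vanish. Up to the factor $|G/H|$, these are the coefficients of the alternating trace of $f^n$ on the free $\mathbb Z[G/H]$-complex $C_*(M^H,M^{>H})$. So the alternating product of the determinants $\det(1-tf_k)$ is $1$.

The alternating rank is zero as well, because $f$ is invertible on rational homology and its nonzero eigenvalues cancel. By Almkvist's theorem, all components of $u_G(f)$ vanish, and Theorem 0.1 applies. ∎

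**Example 6.3.** Let $M=(S^3\times S^4)\,\#\,(S^3\times S^4)$. Every $A\in SL_2(\mathbb Z)$ is the action on $H_3(M)$ of an orientation-preserving diffeomorphism, obtained by sliding the handles of $(S^3\times D^5)\,\natural\,(S^3\times D^5)$. Let $f$ be any orientation-preserving diffeomorphism inducing $A$. It acts on $H_4(M)$ by the inverse transpose of $A$, which has the same eigenvalues. Hence $L(f^n)=0$ for all $n$.

If $|\operatorname{tr}A|>2$, these eigenvalues are not roots of unity, so $f$ is not isotopic to a Morse–Smale diffeomorphism [SS2]. By Theorem 0.3, it is isotopic to a diffeomorphism with no periodic points.
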